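# A short proof that analytification commutes with mapping stacks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Holstein and Porta proved that analytification commutes with the mapping stack $\mathbf{Map}(X,Y)$ when $X$ satisfies GAGA and $Y$ is tannakian. We prove this with three short lemmas and one cartesian square, treating the complex and non-archimedean cases together. We then show that their $t$-exactness and conservativity hypotheses can be deleted.

## 1. The theorem

### Setting

Let $k$ be $\mathbb C$ or a complete, nontrivially valued non-archimedean field. Rings are simplicial commutative $k$-algebras, stacks are derived étale stacks over $k$, and indexing is homological. We abbreviate "almost of finite presentation" to *afp*. A stack is *lafp* if it is a colimit of afp affine schemes, that is, if it is left Kan extended from the afp site. *Geometric* means derived Artin and lafp.

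An *affinoid* is a derived $k$-affinoid space, or a derived Stein space if $k=\mathbb C$. We write $A_U$ for the ring of functions on an affinoid $U$. An *analytic stack* is an étale hypersheaf on affinoids. The categories $\mathrm{Perf}(U)\subset\mathrm{Mod}(U)$ of perfect and of all $\mathcal O_U$-modules extend to analytic stacks by descent. A module on a stack is connective if all its pullbacks to affines (or affinoids) are. Flatness on algebraic stacks is defined in the same way.

Put $X_A=X\times\operatorname{Spec}A$. The mapping stacks are
$$\mathbf{Map}(X,Y)(A)=\mathrm{Map}(X_A,Y),\qquad \mathbf{AnMap}(\mathcal X,\mathcal Y)(U)=\mathrm{Map}(\mathcal X\times U,\mathcal Y).$$

A *tensor functor* is an exact $k$-linear symmetric monoidal functor. Following [HP, Def. 6.1], $Y$ is *tannakian* if, for every stack $Z$, pullback identifies $\mathrm{Map}(Z,Y)$ with the tensor functors $\mathrm{QCoh}(Y)\to\mathrm{QCoh}(Z)$ that preserve colimits, connective objects and flat objects.

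For an lafp stack $X$ there are analytification functors, recalled in §2,
$$\varepsilon_{X,U}\colon \mathrm{QCoh}(X_{A_U})\to\mathrm{Mod}(X^{\rm an}\times U).$$
Consider the following conditions on them.

- $(\mathrm C_U)$: $\varepsilon_{X,U}$ is $t$-exact and conservative.
- $(\mathrm P_U)$: $\varepsilon_{X,U}$ restricts to an equivalence on perfect complexes.
- $(\mathrm P)$: For non-archimedean $k$, $(\mathrm P_U)$ holds for all $U$. For $k=\mathbb C$, the map $\{\mathrm{Perf}(X_{A_V})\}_V\to\{\mathrm{Perf}(X^{\rm an}\times V)\}_V$ is an equivalence of ind-objects in tensor categories, whenever $V$ runs over the Stein neighbourhoods of a compact Stein subset $K$ of an affinoid.

Following [HP, Def. 5.1], $X$ has the *GAGA property* if $(\mathrm C_U)$ and $(\mathrm P_U)$ hold for $U=\operatorname{Sp}k$. It has the *universal GAGA property* if $(\mathrm P)$ and all the $(\mathrm C_U)$ hold.

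> **Theorem A** (Holstein–Porta [HP, Thms. 1.1 and 6.13]). Let $X$ be an lafp stack. Let $Y$ be a geometric tannakian stack with $\mathrm{QCoh}(Y)\simeq\mathrm{Ind}\,\mathrm{Perf}(Y)$. Suppose that $\mathbf{Map}(X,Y)$ is geometric.
>
> (a) If $X$ has the GAGA property, then $\mathrm{Map}(X,Y)\to\mathrm{Map}(X^{\rm an},Y^{\rm an})$ is an equivalence.
>
> (b) If $X$ has the universal GAGA property, then $\mathbf{Map}(X,Y)^{\rm an}\to\mathbf{AnMap}(X^{\rm an},Y^{\rm an})$ is an equivalence.

The hypothesis on $\mathbf{Map}(X,Y)$ refers to the functor on all rings. The introduction of [HP] displays only its restriction to afp rings, but the proof there uses the hypothesis in our sense: it treats $\mathbf{Map}(X,Y)$ as an lafp geometric stack whose value on $A_U$ is $\mathrm{Map}(X_{A_U},Y)$.

### Previous proofs

Lurie [L] proved (a) for underived complex stacks, with $X$ proper Deligne–Mumford and $Y$ of finite type with affine diagonal. The strategy of comparing both mapping spaces with spaces of tensor functors is his, and we keep it.

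To my knowledge, [HP] contains the only proof of Theorem A in this generality. That proof uses:

- the derived Kiehl theorem $\mathrm{Perf}(A_U)\simeq\mathrm{Perf}(U)$;
- a complex substitute for it on compact Stein sets [HP, Thm. 4.8 and Appendix A];
- the theory of sheaves on compact subsets;
- an analytic notion of flatness, and inductions on the geometric level.

Wang [W] recently proved an analogue of (b) for proper schemes $X$ over a non-archimedean field, in the condensed framework of Gelfand stacks. He follows the same strategy, with test rings that satisfy the analogue of Kiehl's theorem. His result does not cover $k=\mathbb C$ or general $X$.

### What is new

Our proof of Theorem A (§§2–3) needs none of the ingredients just listed, and it quotes no result of [HP] or [W]. Two observations account for the saving.

1. Only the *full faithfulness* of $\mathrm{Perf}(A_U)\to\mathrm{Perf}(U)$ is needed, and this is immediate. Left exactness of sheafification does the rest.
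2. Preservation of flat objects is automatic, by a duality argument. So flatness never has to be discussed on the analytic side.

In §4 we strengthen the theorem.

> **Theorem B.** Theorem A remains true when all the conditions $(\mathrm C_U)$ are deleted. Moreover, (a) needs no hypothesis on $\mathbf{Map}(X,Y)$. In (b) it suffices that $\mathbf{Map}(X,Y)$ be lafp, and for $k=\mathbb C$ that $(\mathrm P)$ hold when $K$ is a point.

This matters over $\mathbb C$. There, as Remark 4 shows, conservativity for all $U$ is too much to ask.

### Standard facts used

Theorem A requires two facts from analytic geometry and one from topos theory.

**(F1)** For an afp ring $B$ we have $(\operatorname{Spec}B)^{\rm an}(U)=\mathrm{Map}(B,A_U)$, and analytification carries étale covers of afp affines to étale covers (see [PY, §4]). Analytification of lafp stacks is defined as the colimit-preserving extension of this functor.

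**(F2)** For an affinoid $U$ we have $\pi_iR\Gamma(U,\mathcal O_U)=\Gamma(U,\pi_i\mathcal O_U)$ for all $i\in\mathbb Z$. In particular $R\Gamma(U,\mathcal O_U)=A_U$. This is Cartan's Theorem B, or Tate acyclicity in its étale form [JP, §3.2], applied to the coherent sheaves $\pi_i\mathcal O_U$.

**(F3)** Hypersheafification $L$ is left exact. It inverts a map of presheaves if and only if that map and all its iterated diagonals are locally surjective on $\pi_0$ [HTT, §§6.5.1–6.5.2].

## 2. Three lemmas

For any stack or presheaf $Z$, define a presheaf on affinoids by $Z^\flat(U)=Z(A_U)$.

**Lemma 1.** *The functor $Z\mapsto LZ^\flat$ from stacks to analytic stacks preserves finite limits and all colimits. On lafp stacks it is analytification.*

For geometric stacks, the last assertion is [HP, Thm. 3.10].

*Proof.* We first show that $(-)^\flat$ preserves local surjections $Z\to Z'$. A point of $Z'(A_U)$ lifts to $Z$ over some étale cover $A_U\to A'$. Since $A_U$ is a filtered colimit of finitely presented rings, this cover is the base change of an étale cover $B\to B'$ of afp rings. By (F1) there is a cover $\{U_i\to U\}$ such that each $B\to A_{U_i}$ extends to $B'$. Then $A_U\to A_{U_i}$ extends to $A'$, so the point lifts over each $U_i$.

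The functor $(-)^\flat$ also preserves limits and colimits of presheaves. By (F3), $L(-)^\flat$ therefore preserves finite limits and inverts the map from any presheaf to its sheafification. Hence it preserves colimits of stacks. By (F1) it agrees with analytification on afp affines, and so on all lafp stacks. ∎

Since $\mathrm{Mod}(LZ^\flat)=\lim_{U,\ z\in Z(A_U)}\mathrm{Mod}(U)$, the rule $E\mapsto(z^*E\otimes_{A_U}\mathcal O_U)_{U,z}$ defines a tensor functor
$$\varepsilon_Z\colon\mathrm{QCoh}(Z)\to\mathrm{Mod}(LZ^\flat),$$
natural in $Z$. It preserves colimits, perfect objects and connective objects, because these can be checked locally.

The identity of $A_U$ defines a map $U\to(\operatorname{Spec}A_U)^\flat$, and hence a map
$$\iota\colon X^{\rm an}\times U\to L(X_{A_U})^\flat.$$
The analytification functor of §1 is $\varepsilon_{X,U}=\iota^*\varepsilon_{X_{A_U}}$. For $X=\operatorname{Spec}B$ it is extension of scalars along $B\otimes A_U\to\mathcal O_{X^{\rm an}\times U}$, and in general it is the limit of these functors.

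From now on $Y$ is as in Theorem A. For an algebraic or analytic stack $Z$, let
$$T(Z)=\text{the space of tensor functors }\mathrm{Perf}(Y)\to\mathrm{Perf}(Z).$$
We identify each $F\in T(Z)$ with its unique colimit-preserving extension to $\mathrm{QCoh}(Y)=\mathrm{Ind}\,\mathrm{Perf}(Y)$. We call $F$ *right $t$-exact* if this extension preserves connective objects. A *monomorphism* of spaces is an inclusion of connected components.

**Lemma 2.** *For every analytic stack $\mathcal Z$, the map $\mathrm{Map}(\mathcal Z,Y^{\rm an})\to T(\mathcal Z)$, $f\mapsto f^*\varepsilon_Y$, is a monomorphism.*

*Proof.* By (F2), $\mathrm{Perf}(A_U)\to\mathrm{Perf}(U)$ is an equivalence on the endomorphism spectrum of the unit. The unit generates $\mathrm{Perf}(A_U)$ as a thick subcategory, so the functor is fully faithful. As $Y$ is tannakian, both maps
$$Y(A_U)\to T(\operatorname{Spec}A_U)\to T(U)$$
are therefore monomorphisms. Now $U\mapsto T(U)$ is a hypersheaf, because $\mathrm{Perf}$ is one. Since $L$ is left exact, $Y^{\rm an}=LY^\flat\to T$ is a monomorphism. Take sections over $\mathcal Z$. ∎

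**Lemma 3.** *For every stack $Z$, the map $\mathrm{Map}(Z,Y)\to T(Z)$ is a monomorphism whose image consists of the right $t$-exact functors.*

For stacks with quasi-affine diagonal, Bhatt and Halpern-Leistner prove this by a different method [BHL, Thm. 1.3]. The argument below is modelled on the equational criterion for flatness.

*Proof.* As $Y$ is tannakian, we need only show that a right $t$-exact $F$ preserves flat objects. We may assume $Z=\operatorname{Spec}R$. Let $E\in\mathrm{QCoh}(Y)$ be flat. Then $F(E)$ is connective, so it suffices to show that $\pi_i(F(E)\otimes_RN)=0$ for all $i>0$ and all discrete $R$-modules $N$ [HA, 7.2.2.15].

Let $\phi\colon P\to E$ be a map with $P$ perfect, and put $C=\tau_{\ge0}(P^\vee)$. The functor $-\otimes E$ is $t$-exact, as one checks on a smooth atlas of $Y$. So the adjoint $\mathcal O_Y\to P^\vee\otimes E$ of $\phi$ lifts to
$$s\colon\mathcal O_Y\to\tau_{\ge0}(P^\vee\otimes E)=C\otimes E.$$
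Hence $F(\phi)\otimes N$ factors as
$$F(P)\otimes_RN\simeq \mathrm{RHom}_R(F(P^\vee),N)\to\mathrm{RHom}_R(F(C),N)\to F(E)\otimes_RN,$$
where the last arrow is contraction with $F(s)$.

Since $F(C)$ is connective and $N$ is discrete, $\pi_i\mathrm{RHom}_R(F(C),N)=0$ for $i>0$. So $F(\phi)\otimes N$ is zero on $\pi_i$. But $E$ is a filtered colimit of perfect complexes, so every class in $\pi_i(F(E)\otimes_RN)$ comes from some $\phi$. ∎

## 3. Proof of Theorem A

Send a map $g\colon X_{A_U}\to Y$ to $Lg^\flat\circ\iota\colon X^{\rm an}\times U\to Y^{\rm an}$. Naturality of $\varepsilon$ gives a commutative square of presheaves in $U$:
$$
\begin{array}{ccc}
\mathrm{Map}(X_{A_U},Y)&\longrightarrow&\mathrm{Map}(X^{\rm an}\times U,Y^{\rm an})\\
\downarrow&&\downarrow\\
T(X_{A_U})&\longrightarrow&T(X^{\rm an}\times U).
\end{array}\tag{$*$}
$$
The vertical maps are monomorphisms by Lemmas 2 and 3.

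**If $(\mathrm C_U)$ holds, the square is cartesian at $U$.** Suppose that $F\in T(X_{A_U})$ satisfies $\varepsilon_{X,U}F\simeq f^*\varepsilon_Y$ for an analytic map $f$. The functor $f^*\varepsilon_Y$ preserves connective objects. The functor $\varepsilon_{X,U}$ reflects them, being $t$-exact and conservative. So $F$ is right $t$-exact, and by Lemma 3 it comes from a map $X_{A_U}\to Y$.

**Part (a).** For $U=\operatorname{Sp}k$ the square is cartesian and its bottom arrow is an equivalence. Hence so is its top arrow.

**Part (b).** The square is cartesian for every $U$. We claim that $L$ inverts its bottom arrow. For non-archimedean $k$, that arrow is already an equivalence. For $k=\mathbb C$, take $K=\{u\}$ in $(\mathrm P)$ and map $\mathrm{Perf}(Y)$ into the two ind-objects. This gives
$$\operatorname*{colim}_{V\ni u}T(X_{A_V})\xrightarrow{\ \sim\ }\operatorname*{colim}_{V\ni u}T(X^{\rm an}\times V).$$
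So the bottom arrow is an equivalence on stalks at every point of every affinoid. The same then holds for its iterated diagonals, and (F3) proves the claim.

Since $L$ is left exact, it also inverts the top arrow
$$\mathbf{Map}(X,Y)^\flat\to\mathbf{AnMap}(X^{\rm an},Y^{\rm an}).$$
The target is a hypersheaf, and Lemma 1 identifies the hypersheafification of the source with $\mathbf{Map}(X,Y)^{\rm an}$. By construction, the resulting equivalence is adjoint to the analytification of the evaluation map $X\times\mathbf{Map}(X,Y)\to Y$. It is therefore the canonical map. ∎

## 4. Deleting exactness and conservativity

**Remark 4.** For $k=\mathbb C$ and $U$ the complex line, $(\mathrm C_U)$ fails for every nonempty $X$. Let $I\subset A_U$ be the proper ideal of entire functions vanishing at all but finitely many integers. The functions $\sin(\pi z)/(z-n)$, $n\in\mathbb Z$, lie in $I$ and have no common zero. So $(A_U/I)\otimes_{A_U}\mathcal O_U=0$, and $\varepsilon_{X,U}$ kills the nonzero object $\mathcal O_X\otimes_{\mathbb C}A_U/I$.

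Thus the conservativity asserted in [HP, Prop. 4.5(5)] fails over $\mathbb C$, and for complex applications one should use (b) in the form given by Theorem B.

In §3, $(\mathrm C_U)$ served only to show that $F$ is right $t$-exact. We now prove this directly, after shrinking $U$. We need one algebraic lemma and one analytic lemma.

Let $F\in T(\operatorname{Spec}R)$, and write $F_{R'}$ for its base change along $R\to R'$. An *obstruction* for $F$ is an element in the image of
$$\pi_nF(\tau_{\ge0}P)\to\pi_nF(P),\qquad P\in\mathrm{Perf}(Y),\quad n<0.$$
Base change carries obstructions to obstructions.

**Lemma 5.**

(i) *$F$ is right $t$-exact if and only if all its obstructions vanish.*

(ii) *If $F_{\pi_0R}$ is right $t$-exact, then so is $F$.*

*Proof.* (i) Necessity is clear. Conversely, write a connective $E$ as a filtered colimit of perfect complexes $P_j$. Truncation commutes with filtered colimits, as one checks on an atlas. So $\operatorname{colim}\tau_{\ge0}P_j\to\operatorname{colim}P_j=E$ is an equivalence. For $n<0$, applying $\pi_nF$ gives an isomorphism that is a colimit of zero maps. Hence $\pi_nF(E)=0$.

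(ii) The module $F(\tau_{\ge0}P)\otimes_RN$ is connective for every discrete $N$, since such an $N$ is a $\pi_0R$-module. By induction on $r$, it is connective for $N=\tau_{\le r}R$. So obstructions die in $\pi_n(F(P)\otimes_R\tau_{\le r}R)$. For large $r$ this group equals $\pi_nF(P)$, because the perfect module $F(P)$ is bounded below. ∎

In the next lemma, spaces, rings and tensor products are underived. The proof is the classical passage to the affine cone, as in the proof of Chow's theorem.

**Lemma 6.** *Let $V'\Subset V$ be a relatively compact Stein open subset of a Stein space. Let $B$ be a finitely generated $\mathbb C$-algebra and $M$ a finitely presented $\mathcal O(V)\otimes B$-module. If $x\in M$ vanishes in $M\otimes\mathcal O_z$ for every $z\in V\times(\operatorname{Spec}B)^{\rm an}$, then $x$ vanishes in $M\otimes_{\mathcal O(V)}\mathcal O(V')$.*

*Proof.* Writing $B$ as a quotient of a polynomial ring, we may assume $B=\mathbb C[t]$ with $t=(t_1,\dots,t_d)$. Present $M$ as the cokernel of a matrix $a$, and represent $x$ by a column $b$. For $e$ large, the entries of
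$$\tilde a=t_0^e\,a(t/t_0),\qquad\tilde b=t_0^e\,b(t/t_0)$$
are homogeneous polynomials of degree $e$ in $(t_0,t)$.

By hypothesis, the section $\tilde b$ of the coherent sheaf $\operatorname{coker}\tilde a$ on $V\times\mathbb C^{d+1}$ is supported on $\{t_0=0\}$. By Rückert's Nullstellensatz [GR, Ch. 3, §2], it is locally killed by a power of $t_0$. Since $\overline{V'}\times\{0\}$ is compact, a single power $t_0^m$ kills it on $V'\times D$, for a small polydisc $D$ around $0$.

Cartan's Theorem B gives $t_0^m\tilde b=\tilde a c$ with $c$ holomorphic on $V'\times D$. Let $c_m$ be the degree $m$ part of the Taylor series of $c$ in $(t_0,t)$. Comparing terms of degree $m+e$ gives $t_0^m\tilde b=\tilde a c_m$ over $\mathcal O(V')[t_0,t]$. Set $t_0=1$. ∎

**Proposition 7.** *Let $X$ be any lafp stack. Suppose that $F\in T(X_{A_U})$ satisfies $\varepsilon_{X,U}F\simeq f^*\varepsilon_Y$ for some $f\colon X^{\rm an}\times U\to Y^{\rm an}$. If $k$ is non-archimedean, then $F$ is right $t$-exact. If $k=\mathbb C$, every $u\in U$ has a Stein neighbourhood $W$ such that the pullback of $F$ to $X_{A_W}$ is right $t$-exact.*

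*Proof.* For $k=\mathbb C$, choose Stein open sets $U\supset V_0\Supset V_1\Supset\cdots$ that all contain one Stein neighbourhood $W$ of $u$. Concentric balls in a local embedding will do. For non-archimedean $k$, put $V_i=W=U$.

The stack $X_{A_W}$ is covered by the schemes $\operatorname{Spec}(A_W\otimes B)$, where $\operatorname{Spec}B\to X$ runs over afp affines. Fix one, and put
$$R_i=\pi_0A_{V_i}\otimes\pi_0B,\qquad R=\operatorname{colim}R_i.$$
The ring $R$ maps to $\pi_0(A_W\otimes B)$. So, by Lemma 5, it suffices to show that every obstruction for $F_R$ vanishes. Such an obstruction comes from an obstruction $x\in\pi_nF_{R_i}(P)$ for some $i$. We show that $x$ dies over $R_{i+1}$.

Represent $F_{R_i}(P)$ by a bounded complex $Q_\bullet$ of finitely generated projective modules. Then $\pi_nF_{R_i}(P)$ is a submodule of the finitely presented module $M=\operatorname{coker}(Q_{n+1}\to Q_n)$. The same holds after base change to any discrete ring, with the underived base change of $M$.

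Consider a map $\operatorname{Sp}\Lambda\to V_i\times(\operatorname{Spec}B)^{\rm an}$, where $\Lambda$ is a discrete finite local $k$-algebra. The functor $F_\Lambda\otimes_\Lambda\mathcal O_{\operatorname{Sp}\Lambda}$ is a pullback of $f^*\varepsilon_Y$, so it is right $t$-exact. The stalk of $\mathcal O_{\operatorname{Sp}\Lambda}$ is the strict henselization of $\Lambda$, which is faithfully flat over $\Lambda$. Hence $F_\Lambda$ is right $t$-exact, and $x$ vanishes in $M\otimes_{R_i}\Lambda$.

Suppose $k$ is non-archimedean. Then $R_i$ is of finite type over an affinoid algebra. Affinoid algebras are noetherian and Jacobson, so $R_i$ is noetherian and $R_i/\mathfrak m$ is finite over $k$ for every maximal ideal $\mathfrak m$. Thus every $R_i/\mathfrak m^r$ occurs as a $\Lambda$, and Krull's intersection theorem gives $x=0$.

Suppose $k=\mathbb C$. Take $\Lambda=\mathcal O_z/\mathfrak m_z^r$, where $\mathcal O_z$ is a local ring of the underived truncation of $V_i\times(\operatorname{Spec}B)^{\rm an}$. Krull's theorem shows that $x$ vanishes in every $M\otimes\mathcal O_z$. By Lemma 6, $x$ dies over $R_{i+1}$. ∎

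**Proof of Theorem B.** By Lemmas 2 and 3, the map from the upper left corner of $(*)$ to the fibre product of the other three is a monomorphism. By Proposition 7 and Lemma 3, it is locally surjective, and it is surjective for $U=\operatorname{Sp}k$. So $(*)$ is cartesian at $\operatorname{Sp}k$ and becomes cartesian after applying $L$.

The proofs of (a) and (b) in §3 now go through. They use $(\mathrm P)$ over $\mathbb C$ only for $K$ a point. They use the hypothesis on $\mathbf{Map}(X,Y)$ only to apply Lemma 1 in (b), and for that lafp suffices. ∎
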